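\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}
\newcommand{\iy}{\infty}
\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\bs{\mathcal O}}
\newcommand{\oM}{\overline M}
\newcommand{\rex}{\mathrm{ex}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\Specc}{\mathop{\mathrm{Spec^c}}\nolimits}
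\newcommand{\CRings}{\mathbf{C^{\bs\iy}Rings^c}}
\newcommand{\CSch}{\mathbf{C^{\bs\iy}Sch^c}}
\newcommand{\LCRS}{\mathbf{LC^{\bs\iy}RS^c}}
\newcommand{\CRingss}{\mathbf{C^{\bs\iy}Rings^c_*}}
\newcommand{\CSchs}{\mathbf{C^{\bs\iy}Sch^c_*}}
\newcommand{\LCRSs}{\mathbf{LC^{\bs\iy}RS^c_*}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bfA}{\bs{\mathfrak A}}
\newcommand{\bfB}{\bs{\mathfrak B}}
\newcommand{\bfC}{\bs{\mathfrak C}}
\newcommand{\bfD}{\bs{\mathfrak D}}
\newcommand{\bfE}{\bs{\mathfrak E}}
\newcommand{\bfF}{\bs{\mathfrak F}}
\newcommand{\bfG}{\bs{\mathfrak G}}
\newcommand{\bfK}{\bs{\mathfrak K}}
\newcommand{\bfT}{\bs{\mathfrak T}}
\newcommand{\bB}{\bs B}
\newcommand{\bE}{\bs E}
\newcommand{\bK}{\bs K}
\newcommand{\bL}{\bs L}
\newcommand{\bT}{\bs T}
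\newcommand{\bU}{\bs U}
\newcommand{\bV}{\bs V}
\newcommand{\bW}{\bs W}
\newcommand{\bX}{\bs X}
\newcommand{\bY}{\bs Y}
\newcommand{\bZ}{\bs Z}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}
\title{Fibre products of $C^\iy$-schemes with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $\bZ$ is a firm $C^\iy$-scheme with corners then all fibre products over $\bZ$ exist, by a theorem of Francis-Staite and Joyce, who left open whether the hypothesis can be dropped. We show that it cannot, and find the exact condition. All fibre products over $\bZ$ exist if and only if $\bZ$ locally admits a monomorphism to a firm $C^\iy$-scheme with corners. This is strictly weaker than firmness. It is also necessary and sufficient for every morphism to $\bZ$ to be locally the spectrum of a morphism of $C^\iy$-rings with corners.

We prove the same for interior, integral, and saturated $C^\iy$-schemes with corners, and translate the condition into one on monoids. We also give a diagram $\bX\to[0,\iy)^\N\leftarrow[0,\iy)$, with $\bX$ compact, toric and finitely presented, which has a fibre product in none of the four categories.
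\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

A manifold with corners carries two kinds of smooth functions, with values in $\R$ and in $[0,\iy)$. Together they form an algebraic object $\bfC=(\fC,\fC_\rex)$ called a $C^\iy$-{\it ring with corners}, in which $\fC$ is a $C^\iy$-ring and $\fC_\rex$ a monoid. Francis-Staite and Joyce \cite{FrJo}, extending Joyce \cite{Joyc}, glue spectra $\Specc\bfC$ to obtain the category $\CSch$ of $C^\iy$-{\it schemes with corners}, intended as a foundation for derived manifolds with corners.

A main reason for passing from manifolds to schemes is to have fibre products. For $\CSch$ their construction meets an obstacle: a morphism $\Specc\bfD\to\Specc\bfF$ need not be induced by a morphism $\bs\phi:\bfF\to\bfD$. It is proved in \cite[Prop.~5.32 \& Th.~5.33]{FrJo} that if $\bZ$ is {\it firm}, that is, locally $\Specc\bfF$ with $\fF_\rex$ finitely generated modulo units, then morphisms to $\bZ$ are locally of the form $\Specc\bs\phi$, and all fibre products $\bX\times_{\bZ}\bY$ exist. The existence of fibre products in general is left open in \cite[\S 1]{FrJo}, and \cite[\S 5.6]{FrJo} predicts that some morphisms are not locally of the form $\Specc\bs\phi$.

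We settle both questions, for every base $\bZ$. Write $\CSchs$ for any one of the four categories of all, interior, integral, or saturated $C^\iy$-schemes with corners. Our main result, Theorem \ref{main}, says that {\it the following are equivalent for $\bZ$ in $\CSchs$}:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] All fibre products over $\bZ$ exist in $\CSchs$.
\item[(b)] Every morphism $\bX\to\bZ$ in $\CSchs$ is locally of the form $\Specc\bs\phi$.
\item[(c)] Locally, $\bZ$ admits a monomorphism in $\CSchs$ to a firm object.
\item[(d)] $\bZ$ is {\it subfirm}, a finiteness condition on the monoids $\oM_{Z,z}=\cO^\rex_{Z,z}/\text{units}$.
\end{itemize}
None of the four categories has all fibre products, and in each of them there are non-firm bases over which all fibre products exist.

The problem has a counterpart for quasi-coherent log schemes. There Achinger, H\"ubner, Lara and Stix \cite[\S 3.1]{AHLS} give sufficient conditions for a morphism to have charts and for a fibre product to be quasi-coherent. They also discuss the difficulties with charts for infinitely generated monoids, and credit counterexamples to Tsuji and Ogus. We know of no earlier necessary and sufficient condition on the base, in either setting.

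Here is a description of the individual sections.

\subsubsection*{Section \ref{s2}. Background on $C^\iy$-schemes with corners}

We state the results of \cite{FrJo,Joyc} that we use, and give some ways to build $C^\iy$-rings with corners from monoids.

\subsubsection*{Section \ref{s3}. Subfirm $C^\iy$-schemes with corners}

We call $\bZ$ subfirm if locally there are finitely many sections of $\cO_Z^\rex$ whose images determine all morphisms out of each $\oM_{Z,z}$. In the integral category this says that the sections generate the groups of the monoids $\oM_{Z,z}\sm\{0\}$, and in the saturated category that they span these groups over $\Q$. So monoids such as $\Q_{\ge 0}$ are allowed in the saturated category. In the other two categories the condition forces every stalk of $\bZ$ to be firm, though not $\bZ$ itself. We prove that (d) implies (c), and that (c) implies (a) and (b).

\subsubsection*{Section \ref{s4}. A fibre product which does not exist}

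We define a corner structure $\bK$ on the circle, with two marked points. For any morphism from $\bK$ to an {\it affine\/} $C^\iy$-scheme with corners $\bW$, the monoids $\oM_{W,w}$ at the images of the marked points are isomorphic. The mechanism is taken from \cite[Ex.~5.24]{FrJo}, where it is used to show that an affine $C^\iy$-scheme with corners need not be the spectrum of its global sections. Shrinking a sequence of such circles to a point gives an explicit diagram with no fibre product.

\subsubsection*{Section \ref{s5}. The criterion for existence of fibre products}

We prove that each of (a) and (b) implies (d). Over any affine $\Specc\bfF$ we construct one pair of morphisms which detects (d), using one circle for each nonzero element of $\fF_\rex$.

\section{\texorpdfstring{Background on $C^\iy$-schemes with corners}{Background on C-infinity schemes with corners}}
\label{s2}

Numbered references to \cite{FrJo} are to the arXiv version of November 2019.

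\subsection{\texorpdfstring{Monoids and $C^\iy$-rings with corners}{Monoids and C-infinity rings with corners}}
\label{s21}

Monoids are commutative, and usually written multiplicatively; see Ogus \cite[\S I]{Ogus}. We write $P^\times$ for the units of $P$, $P^\sharp=P/P^\times$ for its sharpening, and $P^\gp$ for its group. We call $P$ {\it sharp\/} if $P^\times=\{1\}$, {\it integral\/} if $P\to P^\gp$ is injective, and {\it saturated\/} if it is integral and contains every element of $P^\gp$ with a positive power in $P$. The last two properties are preserved by inverting elements and by dividing by a group of units. In a sharp saturated monoid, $p^n=q^n$ for some $n\ge 1$ implies $p=q$. A {\it face\/} $F\subseteq P$ is a submonoid containing all divisors of its elements. In $P/F$ we identify $p,q$ when $ap=bq$ for some $a,b\in F$.

\begin{dfn}
\label{types}
A {\it type\/} $*$ is one of the symbols $\rex,\rin,\Z,\sa$. A monoid of type $\rex$ is a monoid with a zero element, and morphisms of type $\rex$ preserve zero. A monoid of type $\rin$, $\Z$ or $\sa$ is $P\amalg\{0\}$ for $P$ an arbitrary, integral or saturated monoid, respectively. Morphisms of these types preserve zero and take nonzero elements to nonzero elements. An element of a monoid of type $*$ is {\it admissible\/} if it is nonzero or $*=\rex$.
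\end{dfn}

A {\it pre $C^\iy$-ring with corners\/} \cite[Def.~4.4]{FrJo} is a pair of sets $\bfC=(\fC,\fC_\rex)$ with operations $\Phi_f:\fC^k\times\fC_\rex^l\to\fC$ and $\Psi_g:\fC^k\times\fC_\rex^l\to\fC_\rex$ respecting composition and projections. Here $f:\R^k\times[0,\iy)^l\to\R$ is smooth, and $g:\R^k\times[0,\iy)^l\to[0,\iy)$ is either zero or of the form $y_1^{a_1}\cdots y_l^{a_l}e^{h(x,y)}$ with $a_j\in\N$ and $h$ smooth. Then $\fC$ is a $C^\iy$-ring and $\fC_\rex$ is a monoid with zero. The inclusion $[0,\iy)\to\R$ and $\exp:\R\to[0,\iy)$ give monoid morphisms
\begin{equation*}
\alpha:\fC_\rex\longrightarrow(\fC,\cdot),\qquad \epsilon:(\fC,+)\longrightarrow\fC_\rex^\times .
\end{equation*}
It is a $C^\iy$-{\it ring with corners\/} if $\alpha$ is injective on $\fC_\rex^\times$, or equivalently if $\epsilon$ is bijective \cite[Def.~4.16]{FrJo}. It is {\it firm\/} if $\fC_\rex^\sharp$ is finitely generated.

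Write $\CRingss$ for the category of $C^\iy$-rings with corners whose monoids, and monoid morphisms, have type $*$. For $*=\rex$ this is the whole category $\CRings$, with initial object $(\R,[0,\iy))$. The other types give the {\it interior}, {\it integral\/} and {\it saturated\/} objects. Firm saturated objects are called {\it toric}.

Each $\CRingss$ has all small colimits \cite[Th.~4.20(b) \& Cor.~4.49]{FrJo} and contains the free objects of \cite[Def.~4.22]{FrJo}. So in $\CRingss$ we may adjoin $\R$-generators and admissible $[0,\iy)$-generators, and impose $\R$-relations in $\fC$ and $[0,\iy)$-relations between admissible elements of $\fC_\rex$. The result can depend on $*$.

For a $C^\iy$-ring $\fC$, let $\fC_{\ge 0}$ be the set of $c\in\fC$ such that $\Phi_f(c,d_1,\ldots,d_n)=0$ for all $d_i\in\fC$ and all smooth $f:\R^{n+1}\to\R$ vanishing on $[0,\iy)\times\R^n$. In a $C^\iy$-ring of functions these are the nonnegative functions. By the proof of \cite[Prop.~4.14]{FrJo}, $(\fC,\fC_{\ge 0})$ is functorially a $C^\iy$-ring with corners, and $(\mathrm{id},\alpha):\bfC\to(\fC,\fC_{\ge 0})$ is a morphism for every $\bfC$.

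The next lemma is a form of the known comparison with positive log structures, for which see Gillam and Molcho \cite{GiMo}, Francis-Staite \cite{Fran} and Steffens \cite[\S 5.1.1]{Stef}.

\begin{lem}
\label{dict}
Let $\fC$ be a $C^\iy$-ring and $M$ a monoid with zero. Let $\epsilon:(\fC,+)\to M$ and $\alpha:M\to\fC_{\ge 0}$ be monoid morphisms with $\alpha(0)=0$, $\alpha\circ\epsilon=\exp$, and $\alpha$ injective on $M^\times$. Then these data come from a unique $C^\iy$-ring with corners $(\fC,M)$.

A morphism $\bfC\to\bfD$ in $\CRings$ is the same as a $C^\iy$-ring morphism $\phi:\fC\to\fD$ and a morphism $\phi_\rex:\fC_\rex\to\fD_\rex$ of monoids with zero such that $\alpha\circ\phi_\rex=\phi\circ\alpha$.
\end{lem}

\begin{proof}
Use multi-index notation, and primes for the operations of $(\fC,\fC_{\ge 0})$. The operations must be
\begin{equation}
\Phi_f(c,m)=\Phi'_f(c,\alpha(m)),\quad \Psi_{y^ae^h}(c,m)=m^a\epsilon(\Phi_h(c,m)),\quad \Psi_0=0.
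\label{ops}
\end{equation}
With these definitions $\alpha(\Psi_g(c,m))=\Psi'_g(c,\alpha(m))$, which gives the composition axiom for the $\Phi_f$. For the axiom for $\Psi_g$, substitute functions $g_j$ for the variables $y_j$ of $g$, and smooth functions for the other variables. If $g=0$, or $g=y^ae^h$ and $g_j=0$ for some $j$ with $a_j>0$, both sides of the axiom are zero. Otherwise $g_j=y^{b_j}e^{h_j}$ whenever $a_j>0$. The composite is then $y^{\sum a_jb_j}\exp(\sum a_jh_j+\tilde h)$, where $\tilde h$ is $h$ after the substitution, and the axiom holds as $\epsilon$ is a monoid morphism. The projection axioms are clear.

For the last part, $\phi_\rex(\epsilon(c))$ and $\epsilon(\phi(c))$ are units with the same image under $\alpha$, so they are equal. Hence $(\phi,\phi_\rex)$ respects \eqref{ops}.
\end{proof}

\begin{dfn}
\label{constr}
Lemma \ref{dict} gives two constructions.
\smallskip

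\noindent{\bf(a)} If $Q$ is a sharp monoid of type $*$ then $(0,Q)$ is an object of $\CRingss$, where $0$ is the zero $C^\iy$-ring. Morphisms $\bfC\to(0,Q)$ are just monoid morphisms $\fC_\rex\to Q$ of type $*$.
\smallskip

\noindent{\bf(b)} Let $\fC$ be a $C^\iy$-ring and $\beta:P\to\fC_{\ge 0}$ a monoid morphism. Let $H$ be the group of $(p,c)\in P^\times\times\fC$ with $\beta(p)e^c=1$, and set
\begin{equation*}
\fC\an P=\bigl(\fC,\,((P\times\fC)/H)\amalg\{0\}\bigr),\qquad \alpha(p,c)=\beta(p)e^c,\quad \epsilon(c)=(1,c).
\end{equation*}
This is interior, and it is integral or saturated if $P$ is. Morphisms $\fC\an P\to\bfD$ in $\CRings$ correspond to pairs of a $C^\iy$-ring morphism $\phi:\fC\to\fD$ and a monoid morphism $\theta:P\to\fD_\rex$ with $\alpha\circ\theta=\phi\circ\beta$. Indeed, $(p,c)\mapsto\theta(p)\epsilon(\phi(c))$ is trivial on $H$, since $\alpha$ is injective on $\fD_\rex^\times$.
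\end{dfn}

\begin{lem}
\label{split}
Let $\bfC\in\CRingss$ with $*\ne\rex$. Form $\bfD$ from $\bfC$, in the category $\CRings$, by adjoining generators of both kinds, arbitrary $\R$-relations, and relations $q_jq'_j=c_j$, where $0\ne c_j\in\fC_\rex$ and the $q_j,q'_j$ are distinct new $[0,\iy)$-generators. Then $\bfC\to\bfD$ lies in $\CRingss$, and the new $[0,\iy)$-generators are nonzero.
\end{lem}

\begin{proof}
Let $P$ be the monoid obtained from $\fC_\rex\sm\{0\}$ by adjoining the new $[0,\iy)$-generators and the relations $q_jq'_j=c_j$. Let $\beta$ be the composite $P\to\fD_\rex\to\fD_{\ge 0}$. Definition \ref{constr}(b) gives $\fD\an P\to\bfD$, which is the identity on $\fD$, and the presentation of $\bfD$ gives a right inverse to it. The other composite fixes $\fD$ and $P$, so $\bfD\cong\fD\an P$.

It remains to show that $P$ is integral or saturated if $\fC_\rex\sm\{0\}$ is. These properties survive filtered colimits and adjoining a free generator. So consider $P_2=P_1[q,q']/[qq'=c]$ with $P_1$ integral. Each element of $P_2$ is $aq^i$ or $a(q')^j$ with $a\in P_1$, $i\ge 0$, $j>0$. The morphism $a\mapsto(a,0)$, $q\mapsto(1,1)$, $q'\mapsto(c,-1)$ separates these expressions, and identifies $P_2$ with
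\begin{equation*}
\bigl\{(a,n)\in P_1^\gp\times\Z: a\in P_1,\ ac^n\in P_1\bigr\}.
\end{equation*}
This is integral, and is saturated if $P_1$ is.
\end{proof}

\subsection{\texorpdfstring{$C^\iy$-schemes with corners}{C-infinity schemes with corners}}
\label{s22}

Write $\LCRS$ for the category of local $C^\iy$-ringed spaces with corners $\bL=(L,\bO_L)$, where $\bO_L=(\cO_L,\cO_L^\rex)$, as in \cite[\S 5.1]{FrJo}. A section $m$ of $\cO_L^\rex$ has a value $m(l)\in[0,\iy)$ at each point $l$, and its germ is a unit if and only if $m(l)\ne 0$. Morphisms preserve values. We set
\begin{equation*}
\oM_{L,l}=(\cO^\rex_{L,l})^\sharp,
\end{equation*}
and often use one letter for a section, its pullbacks, and their classes in these monoids.

For $*=\rex$ put $\LCRSs=\LCRS$. For the other types, objects of $\LCRSs$ have stalks of type $*$, the set where a local section of $\cO_L^\rex$ has zero germ must be closed as well as open, and morphisms must have type $*$ on stalks \cite[Def.s~5.2 \& 5.7]{FrJo}. A section is {\it admissible\/} if its germs are. Let $\Gamma_*(\bL)$ consist of $\cO_L(L)$, and the admissible global sections of $\cO_L^\rex$ together with zero.

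The following results are \cite[Th.~4.32, Prop.s~4.33 \& 5.12]{FrJo}, \cite[Th.s~5.16 \& 5.18]{FrJo}, and \cite[Th.~4.20 \& Prop.~4.34]{Joyc}, respectively.

\begin{thm}
\label{basic}
Let $\bfC\in\CRingss$ and $\bX=\Specc\bfC$. Thus $X$ is the set of morphisms $x:\fC\to\R$, and the sets $\{c\ne 0\}$ for $c\in\fC$ are a basis of its topology.
\smallskip

\noindent{\bf(a)} The maps $\fC\to\cO_{X,x}$ and $\fC_\rex\to\cO^\rex_{X,x}$ are surjective. Elements $m,m'\in\fC_\rex$ have the same germ at $x$ if and only if $am=bm'$ for some $a,b$ in the face $F_x=\{a\in\fC_\rex:a(x)\ne 0\}$ such that $\alpha(a),\alpha(b)$ have the same germ at $x$.
\smallskip

\noindent{\bf(b)} Morphisms $\bL\to\bX$ in $\LCRSs$ correspond naturally to morphisms $\bfC\to\Gamma_*(\bL)$ in $\CRingss$.
\smallskip

\noindent{\bf(c)} For any $\bL$, every $C^\iy$-ring morphism $\fC\to\cO_L(L)$ factors uniquely through $\fC\to\cO_X(X)$.
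\end{thm}

For $*=\Z,\sa$, part (b) is the restriction of the interior case. Indeed, by (a) the stalks of $\cO_X^\rex$ arise from $\fC_\rex$ by inverting $F_x$ and dividing by a group of units, so they have type $*$. Also $\Gamma_*(\bL)$ has type $*$, since cancellation can be checked on stalks, and local quotients of admissible sections are unique and so glue. From (a) we obtain
\begin{equation}
\oM_{X,x}=\fC_\rex/F_x .
\label{stalk}
\end{equation}

Write $\CSchs\subset\LCRSs$ for the full subcategory of objects locally isomorphic to $\Specc\bfC$ with $\bfC\in\CRingss$, and $\CSch$ for the case $*=\rex$. An object is {\it firm}, {\it toric\/} or {\it finitely presented\/} if it is covered by spectra of $C^\iy$-rings with corners with that property. We call a morphism $\bs g:\bX\to\bZ$ {\it locally charted\/} if each point of $X$ lies in an open $\bU\cong\Specc\bfD$, mapping into an open $\bV\cong\Specc\bfF$ in $\bZ$, such that $\bU\to\bV$ is $\Specc\bs\phi$ for some $\bs\phi:\bfF\to\bfD$ in $\CRings$.

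We will use the following consequences of Theorem \ref{basic}(b). The functor $\Specc$ takes colimits in $\CRingss$ to limits in $\LCRSs$. Inverting $c\in\fC$ gives the open set $\{c\ne 0\}$, so $\CSchs$ is closed under open subsets. The spectrum of a free object will be written $\R^A\times[0,\iy)^B$. A morphism from $\bL$ to it in $\LCRSs$ is a family of sections of $\cO_L$ indexed by $A$ and of admissible sections of $\cO_L^\rex$ indexed by $B$.

If $\bfA$ is local then $\Specc\bfA$ is one point with stalk $\bfA$. So a morphism $\Specc\bfA\to\bL$ is a point $l\in L$ with a morphism $\bO_{L,l}\to\bfA$.

\begin{dfn}
\label{spandef}
Let $\bfC\in\CRingss$ and $E\subseteq\fC_\rex$. If $*\ne\sa$, let $[E]$ be the submonoid generated by $E$, zero and the units. If $*=\sa$, let $[E]$ be the set of elements with a positive power in that submonoid. We say $E$ {\it spans\/} if $[E]=\fC_\rex$. By Lemma \ref{dict}, $(\fC,[E])$ is a subobject of $\bfC$ in $\CRingss$. It is local if $\bfC$ is.
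\end{dfn}

\begin{lem}
\label{span}
{\bf(a)} Suppose $\bfC$ is formed in $\CRingss$ from given objects by coproducts, generators and relations. Then $\fC_\rex$, and each stalk of $\Specc\bfC$, is spanned by the images of their monoids and the new $[0,\iy)$-generators.
\smallskip

\noindent{\bf(b)} Suppose $\bW=\bX\times_{\bZ}\bY$ exists in $\CSchs$, and $w\in W$ lies over $x,y$. Then $\cO^\rex_{W,w}$ is spanned by the images of $\cO^\rex_{X,x}$ and $\cO^\rex_{Y,y}$.
\end{lem}

\begin{proof}
Let $E$ be the proposed spanning set. In (a), the universal property of $\bfC$ shows that its identity factors through $(\fC,[E])$, and the claim on stalks follows from Theorem \ref{basic}(a). In (b), put $\bfA=\bO_{W,w}$ and $\bfA'=(\fA,[E])$. The stalk maps give morphisms from $\Specc\bfA'$ to $\bX$ and $\bY$ which agree over $\bZ$, and so a morphism to $\bW$. By uniqueness, the composite $\Specc\bfA\to\Specc\bfA'\to\bW$ is the morphism given by $w$ and the identity of $\bfA$. So this identity factors through $\bfA'$.
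\end{proof}

\begin{rem}
We do not treat the torsion-free category of \cite{FrJo}. Torsion-freeness of $P^\gp$ need not pass to the quotients \eqref{stalk}, as is shown by the face generated by $(2,0)$ in the submonoid of $\Z^2$ generated by $(2,0),(0,1),(1,1)$.
\end{rem}

\section{\texorpdfstring{Subfirm $C^\iy$-schemes with corners}{Subfirm C-infinity schemes with corners}}
\label{s3}

\subsection{Definition and examples}
\label{s31}

The word `dominates' in the next definition is from Isbell \cite{Isbe}.

\begin{dfn}
\label{subfirm}
Let $N$ be a sharp monoid of type $*$. A subset $S\subseteq N$ {\it dominates\/} $N$ if any two morphisms of type $*$ from $N$ to a sharp monoid of type $*$ which agree on $S$ are equal.

An object $\bZ$ of $\CSchs$ is {\it subfirm\/} if it is covered by open sets $U$ with finitely many sections $s_1,\ldots,s_n\in\cO_Z^\rex(U)$ whose classes dominate $\oM_{Z,z}$ for all $z\in U$. Both notions depend on the type $*$.
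\end{dfn}

We may take the $s_i$ admissible, since for $*\ne\rex$ we can replace $s_i$ by $1$ on the open and closed set where its germ is zero. Firm objects are subfirm by \eqref{stalk}.

We now make the condition explicit. Part (c) belongs to the theory of semigroup epimorphisms begun in \cite{Isbe}, and may well be known.

\begin{prop}
\label{explicit}
Let $N$ be a sharp monoid of type $*$, and $S\subseteq N\sm\{0\}$ be finite.
\smallskip

\noindent{\bf(a)} For $*=\Z$, $S$ dominates $N$ if and only if it generates the group $(N\sm\{0\})^\gp$.
\smallskip

\noindent{\bf(b)} For $*=\sa$, $S$ dominates $N$ if and only if it generates the vector space $(N\sm\{0\})^\gp\otimes\Q$.
\smallskip

\noindent{\bf(c)} Let $*=\rex$ or $\rin$. If $S$ dominates $N$ then $N$ is finitely generated. If $N\sm\{0\}$ is an integral monoid, then $S$ dominates $N$ if and only if it generates this monoid.
\end{prop}

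\begin{proof}
Let $P$ be a sharp monoid containing $S$, and $\pi:P\to H$ a morphism to an abelian group which is trivial on $S$. Then
\begin{equation}
Q_H=\{(1,1)\}\cup\bigl((P\sm\{1\})\times H\bigr)\subseteq P\times H
\label{QH}
\end{equation}
is a sharp monoid. It is integral if $P$ is, and saturated if $P$ is saturated and $H$ is torsion-free. The morphisms $p\mapsto(p,1)$ and $p\mapsto(p,\pi(p))$ from $P$ to $Q_H$ agree on $S$, and are equal only if $\pi$ is trivial. Taking $P=N\sm\{0\}$, and for $H$ the quotient of $P^\gp$ by the subgroup generated by $S$, or this quotient tensored with $\Q$, proves `only if' in (a),(b). The `if' parts of (a)--(c) are clear, as the group of a sharp saturated monoid is torsion-free.

For (c) we prove the following claim. {\it Let $P$ be a sharp monoid and $S\subseteq P$ a finite set, such that morphisms from $P$ to sharp monoids are determined by their values on $S$. Then $P$ is finitely generated, and is generated by $S$ if $P$ is integral.} If $N\sm\{0\}$ is a monoid, the claim applies to it, by adjoining a zero to the target. If $*=\rex$ it applies to $N$ and $S\cup\{0\}$, since for two morphisms which agree on $0$, the submonoid generated by their images has the common image of $0$ as its zero.

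The indicator function of a face of $P$ is a morphism to $(\{0,1\},\cdot)$. So $P$ has finitely many faces, and no proper face contains $S$. We use induction on the number of faces, the case $P=\{1\}$ being trivial. A morphism $F\to Q$ from a face extends by zero to $P\to Q\amalg\{0\}$, so $F$ and $S\cap F$ satisfy the hypothesis of the claim. Hence we may suppose that the submonoid $P_0$ generated by $S$ contains all proper faces, after enlarging $S$ if $P$ is not integral.

Let $G$ be the set of elements divisible by every element of $P$. We arrange that $G\subseteq P_0$. If $P$ is integral then $G$ is empty, as $a^2\mid a$ forces $a=1$, and $P\ne\{1\}$. Suppose $G\ne\emptyset$. For $a,b\in G$ we have $b=a(ac)$ for some $c$, and $ac\in G$. So $G$ is a group, with identity $e$ say, and $p\mapsto ep$ is a surjective morphism $P\to G$. Applying \eqref{QH} to the quotient of $G$ by the subgroup generated by $eS$ shows that $eS$ generates $G$. We enlarge $S$ by $e$, the elements of $eS$, and their inverses in $G$.

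Let $\mathfrak a$ be the ideal of elements lying in no proper face, and put $\mathfrak b=\mathfrak a\cap P_0$. Then $1\notin\mathfrak a$, and $\mathfrak b$ contains the product of the elements of $S$. Let $\theta$ be the projection to the sharp monoid obtained from $P$ by collapsing the ideal $\mathfrak bP$ to zero. Define $\theta'$ to be zero on $\mathfrak a$ and $\theta$ elsewhere. Then $\theta'=\theta$ on $P_0$. As $P\sm\mathfrak a\subseteq P_0$ and $\mathfrak a$ is an ideal, $\theta'$ is a morphism. Hence $\theta'=\theta$, that is, $\mathfrak a=\mathfrak bP$.

By Dickson's Lemma the ideal $\mathfrak b$ of $P_0$ has finitely many generators $b_1,\ldots,b_r$. Suppose $p\in P\sm P_0$. Then $p\in\mathfrak a$, so $p=b_ip'$ for some $i$, and $p'\notin P_0$. Repeating this shows that $p$ is divisible by all powers of some $b_i$. Every element of $P$ divides a power of $b_i$, since $b_i$ lies in no proper face. So $p\in G\subseteq P_0$, a contradiction. Thus $P=P_0$.
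\end{proof}

\begin{ex}
\label{expoint}
Let $P$ be sharp and saturated, and $\beta:P\to[0,\iy)$ be the indicator function of the identity. Then $\bZ=\Specc\R\an P$ is one point $z$, with $\oM_{Z,z}=P\amalg\{0\}$. If $P$ is the additive monoid of nonnegative elements of $\Z[\sqrt 2]$, then $\bZ$ is subfirm for the types $\Z,\sa$ but not for $\rex,\rin$. If $P=\Q_{\ge 0}$, it is subfirm only for the type $\sa$.
\end{ex}

\begin{ex}
\label{exseq}
Let $Z=\N\cup\{\iy\}$ be the one-point compactification of $\N$, and $\fC$ the $C^\iy$-ring of locally constant functions on $Z$. Let $\nu:P_\iy\to P'$ be a morphism of sharp monoids with $\nu^{-1}(1)=\{1\}$, and put $P_n=P'$ for $n\in\N$. Define
\begin{equation*}
P=\bigl\{(p_z)\in\textstyle\prod_{z\in Z}P_z: p_n=\nu(p_\iy)\text{ for all large }n\bigr\}.
\end{equation*}
Let $\beta(p)\in\fC$ be the indicator function of $\{z:p_z=1\}$, and set $\bZ=\Specc\fC\an P$. Its topological space is $Z$. If $p_z=p'_z$ then $p=p'$ on an open and closed $U\ni z$. So $ap=bp'$, where $a,b\in F_z$ are $1$ on $U$ and equal $p',p$ off $U$. Hence $\oM_{Z,z}=P_z\amalg\{0\}$ by \eqref{stalk}.
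\smallskip

\noindent{\bf(a)} Take $\nu$ to be addition $\N^2\to\N$. Then $\bZ$ is saturated, and two global sections generate every $P_z$. So $\bZ$ is subfirm for all four types. It is not firm. For suppose a neighbourhood of $\iy$ is $\Specc\bfG$ with $\bfG$ firm. The face $F_z\subseteq\fG_\rex$ depends only on which of finitely many generators vanish at $z$, and their values are locally constant. So \eqref{stalk} gives $\oM_{Z,n}\cong\oM_{Z,\iy}$ for large $n$, which is false.
\smallskip

\noindent{\bf(b)} Take $P'$ to be an infinite cyclic group with generator $a$, with a new identity adjoined, and let $\nu$ send the generator of $P_\iy=\N$ to $a$. In any commutative monoid, the equations $a^2b=a$, $ab^2=b$ have at most one solution $b$. So $a$ dominates $P'\amalg\{0\}$, and $\bZ$ is subfirm for the types $\rex,\rin$. But finitely many sections near $\iy$ never generate $P_n$ for all large $n$. So we cannot replace `dominate' by `generate' in Definition \ref{subfirm}, even for these types.
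\end{ex}

\subsection{Fibre products over a subfirm base}
\label{s32}

\begin{prop}
\label{mono}
A subfirm object of $\CSchs$ is covered by open sets which admit monomorphisms in $\CSchs$ to objects $\R^A\times[0,\iy)^n$, with $n$ finite.
\end{prop}

\begin{proof}
Take $\bU\cong\Specc\bfF$ with admissible sections $s_1,\ldots,s_n$ as in Definition \ref{subfirm}. Let $A$ be the set $\fF$. The elements of $\fF$ and the $s_i$ define $\bs j:\bU\to\R^A\times[0,\iy)^n$. Suppose $\bs f_1,\bs f_2:\bL\to\bU$ satisfy $\bs j\circ\bs f_1=\bs j\circ\bs f_2$. They agree on points, and on the stalks of $\cO_U$ by Theorem \ref{basic}(a). Let $\phi_1,\phi_2:M\to M'$ be their maps on monoid stalks at some point of $L$. These agree on $M^\times$ and on the $s_i$. We must show that $\phi_1=\phi_2$.

Define $\theta_i:M\to M\times M'$ by $\theta_i(m)=(m,\phi_i(m))$. Let $Q$ be the submonoid generated by both images if $*\ne\sa$, and the set of elements with a positive power in that submonoid if $*=\sa$. Then $Q$ has type $*$. If $\theta_1(m)\theta_2(m')$ is a unit then so are $m,m'$, and it equals $\theta_2(mm')$. Thus $Q^\times=\theta_2(M^\times)$. For $*=\sa$ this also uses that $M^\times$ and $(M')^\times$ are uniquely divisible, being isomorphic to real vector spaces.

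The induced morphisms $M^\sharp\to Q^\sharp$ agree on the $s_i$, so they are equal. Hence for each $m\in M$ there is $c\in M^\times$ with $\theta_1(m)=\theta_2(cm)$. The first components give $m=cm$, and then the second give $\phi_1(m)=\phi_2(m)$.
\end{proof}

The next lemma is a version of \cite[Prop.~5.32]{FrJo} for all four types.

\begin{lem}
\label{chart}
Let $\bs f:\bX\to\R^A\times[0,\iy)^n$ be a morphism in $\CSchs$ with $n$ finite. Each $x\in X$ has an open neighbourhood $\bU\cong\Specc\bfD$ on which $\bs f$ is the spectrum of a morphism in $\CRingss$ from the free object to $\bfD$.
\end{lem}

\begin{proof}
Start with any neighbourhood $\bU\cong\Specc\bfD$ with $\bfD\in\CRingss$. The $n$ sections of $\cO_X^\rex$ given by $\bs f$ agree near $x$ with admissible elements of $\fD_\rex$. After inverting an element of $\fD$, they do so on all of $U$.

Choose generators and relations for the $C^\iy$-ring $\cO_X(U)$ over $\fD$, and adjoin them to $\bfD$ in $\CRingss$ to get $\bfD'$. A morphism $\bL\to\Specc\bfD'$ is a morphism $\bL\to\bU$ with an extension of $\fD\to\cO_L(L)$ to $\cO_X(U)$. By Theorem \ref{basic}(c) the only extension is pullback of sections. So $\Specc\bfD'\cong\bU$, and every element of $\cO_X(U)$ comes from $\fD'$. Thus all components of $\bs f$ come from $\bfD'$.
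\end{proof}

\begin{thm}
\label{exist}
Suppose $\bZ\in\CSchs$ is covered by open sets admitting monomorphisms in $\CSchs$ to firm objects. Let $\bs g:\bX\to\bZ$, $\bs h:\bY\to\bZ$ be morphisms in $\CSchs$. Then $\bX\times_{\bZ}\bY$ exists in $\CSchs$, and is also a fibre product in $\LCRSs$. Furthermore $\bs g$ is locally charted, by morphisms in $\CRingss$.
\end{thm}

\begin{proof}
Apply Proposition \ref{mono} to the firm targets, and then Lemma \ref{chart}. This covers $\bZ$ by open $\bV\cong\Specc\bfF$ with monomorphisms $\bs j:\bV\to\bE=\R^A\times[0,\iy)^n$ induced by morphisms $\bfE\to\bfF$ in $\CRingss$, where $\bfE$ is free. A morphism out of $\bL\in\LCRSs$ is determined by its composites with the morphisms $\Specc\bO_{L,l}\to\bL$. So $\bs j$ is also a monomorphism in $\LCRSs$.

Use Lemma \ref{chart} to cover $\bs g^{-1}(\bV)$ and $\bs h^{-1}(\bV)$ by open $\bU\cong\Specc\bfC$ and $\bU'\cong\Specc\bfD$ on which $\bs j\circ\bs g$ and $\bs j\circ\bs h$ are induced by $\bfE\to\bfC$ and $\bfE\to\bfD$. As $\bs j$ is a monomorphism, in $\LCRSs$ we have
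\begin{equation*}
\bU\times_{\bV}\bU'=\bU\times_{\bE}\bU'=\Specc(\bfC\amalg_{\bfE}\bfD),
\end{equation*}
with the pushout taken in $\CRingss$. These local fibre products glue along open subsets by their universal properties, as in \cite[Th.~II.3.3]{Hart}. The result is a fibre product in $\LCRSs$ which lies in $\CSchs$.

In the same way $\bU=\bU\times_{\bV}\bV=\Specc(\bfC\amalg_{\bfE}\bfF)$. This identifies $\bs g\vert_{\bU}$ with the spectrum of $\bfF\to\bfC\amalg_{\bfE}\bfF$.
\end{proof}

\section{A fibre product which does not exist}
\label{s4}

\subsection{Transport around a circle}
\label{s41}

\begin{dfn}
\label{circle}
Define $\varphi:\R\to\R$ by $\varphi(\eta)=e^{-1/\eta}$ for $\eta>0$ and $\varphi(\eta)=0$ for $\eta\le 0$. Let $K$ be the circle $\xi^2+\eta^2=1$ in $\R^2$, with the points $k_\pm=(\pm 1,0)$ and $k_0=(0,1)$. Let $\Lambda$ be the free monoid on $t,u,v$, and set
\begin{equation}
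\beta(t)=0,\qquad \beta(u)=\varphi(\eta),\qquad \beta(v)=\varphi(-\eta).
\label{beta}
\end{equation}
Define $\bfK=C^\iy(K)\an\Lambda$ and $\bK=\Specc\bfK$. By \eqref{stalk}, $\oM_{K,k}\sm\{0\}$ is freely generated by those of $t,u,v$ which vanish at $k$. In particular $\oM_{K,k_+}=\oM_{K,k_-}=\Lambda\amalg\{0\}$.
\end{dfn}

\begin{prop}
\label{transport}
Let $\bW=\Specc\bfG$ and $w_\pm\in W$. Suppose there is a morphism $\bs\tau:\bK\to\bW$ in $\CSch$ with $\tau(k_\pm)=w_\pm$. Then there is a unique isomorphism
\begin{equation*}
\sigma:\oM_{W,w_+}\longrightarrow\oM_{W,w_-}
\end{equation*}
taking the class of $m$ to the class of $m$ for all $m\in\fG_\rex$. For every such $\bs\tau$, the pullbacks $\tau_\pm^*:\oM_{W,w_\pm}\to\Lambda\amalg\{0\}$ satisfy $\tau_-^*\circ\sigma=\tau_+^*$.
\end{prop}

\begin{proof}
A global section of $\cO_K^\rex$ is locally either zero, or a unit times $t^au^bv^c$. As $K$ is connected, the same alternative holds everywhere. In the second case $a$ is a well defined locally constant function on $K$, and so are $b$ on the semicircle $\{\eta\le 0\}$ and $c$ on the semicircle $\{\eta\ge 0\}$. These three sets are connected and contain $k_+$ and $k_-$. So every global section has the same class at $k_+$ and $k_-$.

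Apply this to the pullback of $m\in\fG_\rex$. It shows that $m(w_+)\ne 0$ if and only if $m(w_-)\ne 0$. Thus $F_{w_+}=F_{w_-}$, and \eqref{stalk} gives $\sigma$. It also shows that $\tau_-^*(m)=\tau_+^*(m)$, which is the last part.
\end{proof}

Note that $\sigma$ depends on $\bfG$ and $w_\pm$, but not on $\bs\tau$. Note also that $\bs\tau$ need not be interior.

\subsection{The counterexample}
\label{s42}

\begin{thm}
\label{counter}
There are a compact, toric, finitely presented affine $C^\iy$-scheme with corners $\bX$ and an interior morphism $\bs g:\bX\to[0,\iy)^\N$ such that:
\smallskip

\noindent{\bf(a)} The fibre product of $\bs g$ with the diagonal $[0,\iy)\to[0,\iy)^\N$ does not exist in $\CSchs$, for any of the four types $*$.
\smallskip

\noindent{\bf(b)} The morphism $\bs g$ is not locally charted.
\end{thm}

\begin{proof}
Let $X\subset\R^2$ be the union of the origin and the circles $X_n$ about it of radius $1/n$, for $n\ge 1$. Put $x_n^\pm=(\pm 1/n,0)$. Choose a smooth $\rho:\R^2\to\R$ with zero set $X$, and let $\fA=C^\iy(\R^2)/(\rho)$, with coordinates $\xi,\eta$.

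Let $P$ be the monoid of monomials in $e_+,e_-,t,u,v$ whose total degree in $e_+,e_-$ equals their total degree in $t,u,v$. It is sharp and saturated, with $P^\gp\cong\Z^4$, and is generated by $t^\pm=e_\pm t$, $u^\pm=e_\pm u$ and $v^\pm=e_\pm v$. Setting $e_\pm=1$ maps $P\to\Lambda$, and \eqref{beta} maps $\Lambda\to\fA_{\ge 0}$. Define
\begin{equation*}
\bX=\Specc\fA\an P,\qquad \bT=\Specc\fA\an\Lambda .
\end{equation*}
Both are toric, with topological space $X$, and there is an interior morphism $\bT\to\bX$. As $\fA$ and $P$ are finitely presented, so is $\fA\an P$, by its universal property. Since $\varphi(\eta/n)=\varphi(\eta)^n$, the formulae
\begin{equation*}
(\xi,\eta,t,u,v)\longmapsto(\xi/n,\eta/n,t,u^n,v^n)
\end{equation*}
define morphisms $\bs\kappa_n:\bK\to\bT$ with image $X_n$ and $\kappa_n(k_\pm)=x_n^\pm$.

Where $\eta>0$, the sections $u^+,u^-$ of $\cO_X^\rex$ are units with the same image under $\alpha$. So they are equal, and $t^+u^-=t^-u^+$ gives $t^+=t^-$. Using $v^\pm$, the same holds where $\eta<0$. Thus for $n\ge 1$ there is a global section $s_n$ equal to $t^+$ on the open set $X\sm\{x_n^-\}$ and to $t^-$ on the open set $X_n\sm\{x_n^+\}$. Put $s_0=t^+$ and $\bs g=(s_n)_{n\in\N}$.

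For (a), suppose a fibre product $\bW$ exists in $\CSchs$. A morphism to $\bW$ is a morphism to $\bX$ along which all the $s_n$ become equal. So $\bT\to\bX$ lifts to $\bW$. Choose an affine open neighbourhood in $\bW$ of the image of the origin of $\bT$. It contains the image of $X_n$ for some $n$. Let $w_\pm$ be the images of $x_n^\pm$. Proposition \ref{transport}, applied using $\bs\kappa_n$, gives $\oM_{W,w_+}\cong\oM_{W,w_-}$.

All the $s_m$ are equal on $X_n\sm\{x_n^-\}$, so $\bW\to\bX$ is an isomorphism over this open set, and $\oM_{W,w_+}\cong P\amalg\{0\}$. Now consider $P\to\oM_{W,w_-}$. It does not take the value zero, as we see by pulling back to $\bT$. It identifies $t^+=s_0$ with $t^-=s_n$. By Lemma \ref{span}, every nonzero element of $\oM_{W,w_-}$ has a positive power in its image. Composing with $\oM_{W,w_-}\cong P\amalg\{0\}$, we obtain an endomorphism of $P^\gp\otimes\Q\cong\Q^4$ which is surjective and not injective. This is a contradiction.

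For (b), suppose $\bs g$ is the spectrum of $\bs\phi:\bfF\to\bfG$ on a neighbourhood of the origin. This neighbourhood contains some $X_n$, so we have $\sigma:\oM_{X,x_n^+}\to\oM_{X,x_n^-}$. Both $x_n^\pm$ map to the origin of $[0,\iy)^\N$, where the germ of each coordinate comes from $\fF_\rex$. So for each $m$, one element of $\fG_\rex$ has the same germ as $s_m$ at both points, and $\sigma(s_m)=s_m$. But $s_0,s_n$ have equal classes at $x_n^+$ and different classes at $x_n^-$, a contradiction.
\end{proof}

\section{The criterion for existence of fibre products}
\label{s5}

Here is our main result.

\begin{thm}
\label{main}
Let $*$ be any of the types $\rex,\rin,\Z,\sa$, and $\bZ\in\CSchs$. The following are equivalent:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] For all morphisms $\bs g:\bX\to\bZ$, $\bs h:\bY\to\bZ$ in $\CSchs$, the fibre product $\bX\times_{\bs g,\bZ,\bs h}\bY$ exists in $\CSchs$.
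\item[{\bf(b)}] Every morphism $\bs g:\bX\to\bZ$ in $\CSchs$ is locally charted.
\item[{\bf(c)}] $\bZ$ is covered by open sets admitting monomorphisms in $\CSchs$ to firm objects.
\item[{\bf(d)}] $\bZ$ is subfirm in $\CSchs$.
\end{itemize}
If these hold, the fibre products in {\bf(a)} are also fibre products in $\LCRSs$.
\end{thm}

Proposition \ref{mono} shows that (d) implies (c). Theorem \ref{exist} shows that (c) implies (a), (b) and the last part. We prove in Proposition \ref{necessary} that each of (a),(b) implies (d).

The idea is to construct a morphism $\bs g$ which switches between two copies $\iota_+,\iota_-$ of the monoid of $\bZ$ as we go around a circle. For a general base we cannot compare ranks as in \S\ref{s42}, and the transport $\sigma$ might just exchange the two copies. To prevent this we write elements as products of new generators, which $\sigma$ is forced to fix.

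\subsection{A pair of morphisms over an affine base}
\label{s51}

Fix $\bfF\in\CRingss$. Put $\bV=\Specc\bfF$ and $I=\fF_\rex\sm\{0\}$.

\begin{dfn}
\label{gadget}
Let $\bfD$ be the universal object of $\CRingss$ with two morphisms $\iota_+,\iota_-:\bfF\to\bfD$ which agree on the $C^\iy$-ring $\fF$, and for each $s\in I$ with $\R$-generators $\xi_s,\eta_s$ and $[0,\iy)$-generators $u_s^\pm,v_s^\pm,q_s,q_s'$, such that for all $r,s\in I$ we have
\begin{gather}
\xi_s^2+\eta_s^2=1,\qquad 1+\xi_r\xi_s\ \text{is invertible},
\label{r1}\\
\alpha(u_s^\pm)=\varphi(\eta_s),\qquad \alpha(v_s^\pm)=\varphi(-\eta_s),
\label{r2}\\
u_s^+\iota_+(s)=u_s^-\iota_-(s),\qquad v_s^+\iota_+(s)=v_s^-\iota_-(s),
\label{r3}\\
q_sq_s'=\iota_+(s).
\label{r4}
\end{gather}
Let $\bfE$ be obtained from $\bfF$ in $\CRingss$ by adjoining $[0,\iy)$-generators $p_s,p_s'$ with $p_sp_s'=s$, for $s\in I$. Put $\bX=\Specc\bfD$ and $\bY=\Specc\bfE$, and let $\bs h:\bY\to\bV$ be the projection.

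We define $\bs g:\bX\to\bV$. Where $\eta_s\ne 0$, either $u_s^\pm$ or $v_s^\pm$ are equal units by \eqref{r2}, so $\iota_+(s)=\iota_-(s)$ there by \eqref{r3}. Hence there is a global section $\gamma(s)$ of $\cO_X^\rex$ with
\begin{equation}
\gamma(s)=\iota_+(s)\ \text{ on }\{\xi_s\ne -1\},\qquad \gamma(s)=\iota_-(s)\ \text{ on }\{\xi_s\ne 1\}.
\label{gamma}
\end{equation}
Put $\gamma(0)=0$. By \eqref{r1}, no point of $X$ has $\xi_r=1$ and $\xi_s=-1$ for any $r,s$. So at each point, either the germ of $\gamma(s)$ is that of $\iota_+(s)$ for all $s$, or it is that of $\iota_-(s)$ for all $s$. Thus $\gamma$, with the common restriction of $\iota_\pm$ to $\fF$, is a morphism $\bfF\to\Gamma_*(\bX)$ in $\CRingss$, as this can be checked on stalks. Let $\bs g$ be the corresponding morphism in $\CSchs$.
\end{dfn}

\begin{dfn}
\label{diag}
Form $\bfT$ from $\bfF$ in the category $\CRings$, whatever the type $*$, by adjoining $\R$-generators $\xi_s,\eta_s$ and $[0,\iy)$-generators $u_s,v_s,q_s,q'_s,p_s,p'_s$ for $s\in I$, subject to \eqref{r1} and
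\begin{equation*}
\alpha(u_s)=\varphi(\eta_s),\qquad \alpha(v_s)=\varphi(-\eta_s),\qquad q_sq'_s=s,\qquad p_sp'_s=s.
\end{equation*}
By Lemma \ref{split}, $\bfF\to\bfT$ lies in $\CRingss$ and the $[0,\iy)$-generators are admissible. So in $\CRingss$ we have an obvious morphism $\bfE\to\bfT$, and a morphism $\bfD\to\bfT$ which forgets the signs $\pm$. Put $\bT=\Specc\bfT$. The induced morphisms $\bT\to\bX$ and $\bT\to\bY$ agree over $\bV$, since $\gamma(s)$ pulls back to $s$.

Let $\Omega\subseteq V\times K^I$ be the subspace of $(z,(k_s)_{s\in I})$ with $1+\xi(k_r)\xi(k_s)\ne 0$ for all $r,s$, and $C^0(\Omega)$ its $C^\iy$-ring of continuous functions. Define $\bfT\to(C^0(\Omega),C^0(\Omega)_{\ge 0})$ by evaluation at $z$ on $\bfF$, and by
\begin{equation*}
(\xi_s,\eta_s)\mapsto k_s,\quad u_s\mapsto\varphi(\eta(k_s)),\quad v_s\mapsto\varphi(-\eta(k_s)),\quad q_s,q'_s,p_s,p'_s\mapsto\sqrt{s(z)}.
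\end{equation*}
This gives a continuous map $\omega:\Omega\to T$. For $z\in V$, finite $S\subseteq I$ and $k\in K$, write $y(z,S,k)=\omega(z,(k_s))$, where $k_s=k_0$ for $s\in S$ and $k_s=k$ for $s\notin S$.
\end{dfn}

\begin{lem}
\label{circles}
{\bf(a)} Let $z_0\in V$. For each neighbourhood $T'$ of $y(z_0,\emptyset,k_0)$ in $T$ there are an open $U\ni z_0$ in $V$ and a finite $S\subseteq I$ with $y(z,S,k)\in T'$ for all $z\in U$ and $k\in K$.
\smallskip

\noindent{\bf(b)} Let $z\in V$, let $S\subseteq I$ be finite, and let $\mu$ be one of the generators $q_r,q'_r,p_r,p'_r$ for some $r\in I$ with $r(z)=0$. There is a morphism $\bs\kappa_\mu:\bK\to\bT$ in $\CSch$, acting on points by $k\mapsto y(z,S,k)$, which pulls $\mu$ back to $t$. It pulls every other $[0,\iy)$-generator, and every element of $\fF_\rex$, back to $0$, $u$, $v$ or a unit.
\end{lem}

\begin{proof}
Part (a) follows from continuity of $\omega$, as a basic open set in $V\times K^I$ restricts only finitely many $k_s$. For (b), define $\bfT\to\bfK$ on $\bfF$ by the evaluation $\bfF\to(\R,[0,\iy))\to\bfK$ at $z$. Send $(\xi_s,\eta_s,u_s,v_s)$ to $(\xi,\eta,u,v)$ if $s\notin S$, and to $(0,1,\varphi(1),0)$ if $s\in S$. Send $\mu$ to $t$, and all other $q_s,q'_s,p_s,p'_s$ to the constant $\sqrt{s(z)}$. The elements inverted in \eqref{r1} map to $1$ or $1+\xi^2$. The one relation involving $\mu$ becomes $t\cdot 0=0$, and the others clearly hold.
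\end{proof}

\subsection{Necessity of the subfirm condition}
\label{s52}

\begin{prop}
\label{necessary}
Let $\bV=\Specc\bfF$ be open in $\bZ\in\CSchs$, with $\bfF\in\CRingss$, and regard $\bs g,\bs h$ in Definition {\rm\ref{gadget}} as morphisms to $\bZ$. Suppose that either
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(A)}] the fibre product $\bX\times_{\bs g,\bZ,\bs h}\bY$ exists in $\CSchs$, or
\item[{\bf(B)}] $\bs g$ is locally charted.
\end{itemize}
Then $\bV$ is subfirm.
\end{prop}

\begin{proof}
Let $\bW$ be the fibre product in case (A), and $\bW=\bX$ in case (B). In both cases Definition \ref{diag} gives a morphism $\bs\lambda:\bT\to\bW$. Fix $z_0\in V$, and choose an open neighbourhood $\bW'\cong\Specc\bfG$ of $\lambda(y(z_0,\emptyset,k_0))$ in $\bW$. In case (B), choose it so that $\bs g\vert_{\bW'}$ is the spectrum of some $\bs\phi:\bfF'\to\bfG$, where $\Specc\bfF'$ is open in $\bZ$. Take $U,S$ from Lemma \ref{circles}(a) for $T'=\lambda^{-1}(W')$.

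Fix $z\in U$. We will show in three steps that $S$ dominates $\oM_{Z,z}$, which proves the proposition. If no $s\in I$ vanishes at $z$ then $\oM_{Z,z}=\{0,1\}$ and there is nothing to prove, so suppose some $s$ does.

Put $y_\pm=y(z,S,k_\pm)$ and $w_\pm=\lambda(y_\pm)$. For each $\mu$ as in Lemma \ref{circles}(b), the morphism $\bs\tau_\mu=\bs\lambda\circ\bs\kappa_\mu$ maps $\bK$ into $\bW'$, and $k_\pm$ to $w_\pm$. So Proposition \ref{transport} gives a single isomorphism $\sigma:\oM_{W,w_+}\to\oM_{W,w_-}$ with
\begin{equation}
(\tau_\mu)_-^*\circ\sigma=(\tau_\mu)_+^*\qquad\text{for all such }\mu.
\label{compat}
\end{equation}

\noindent{\bf Step 1.} {\it Let $r\in I$ with $r(z)=0$. Then $\sigma(\mu)=\mu$ for $\mu=q_r,q'_r$, and in case {\rm(A)} also for $\mu=p_r,p'_r$.}
\smallskip

Put $m=\sigma(\mu)$, so that $(\tau_\mu)_-^*(m)=t$ by \eqref{compat}. By Lemma \ref{span} there is $n\ge 1$, with $n=1$ unless $*=\sa$, such that $m^n$ is a product of classes of the elements
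\begin{equation*}
\iota_\pm(s),\ u_s^\pm,\ v_s^\pm,\ q_s,\ q'_s,\quad\text{and in case (A) also }p_s,\ p'_s,\qquad s\in I.
\end{equation*}
We may omit factors which are units at $w_-$, as their class is $1$. By Lemma \ref{circles}(b), each remaining factor other than $\mu$ is mapped by $(\tau_\mu)_-^*$ to $0$, $u$ or $v$. The whole product is mapped to $t^n$. So there are no such factors, and $m^n=\mu^n$. If $*=\sa$ then $\oM_{W,w_-}\sm\{0\}$ is sharp and saturated. Hence $m=\mu$ for every type.
\smallskip

\noindent{\bf Step 2.} {\it We have $\iota_+(s)=\iota_-(s)$ in $\oM_{W,w_-}$ for all $s\in I$.}
\smallskip

If $s(z)\ne 0$ both classes are $1$, so let $s(z)=0$. Step 1 and \eqref{r4} give $\sigma(\iota_+(s))=\iota_+(s)$. We also have $\sigma(\gamma(s))=\gamma(s)$. In case (A) this follows from Step 1, as $\gamma(s)=p_sp'_s$ on $\bW$. In case (B), choose $s'\in\fF'_\rex$ with the same germ as $s$ at $z=g(w_+)=g(w_-)$. Then $\phi_\rex(s')\in\fG_\rex$ has the same germ as $\gamma(s)$ at both $w_\pm$, and the claim follows from the definition of $\sigma$.

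Now $\xi_s$ has value $0$ or $1$ at $w_+$, and $0$ or $-1$ at $w_-$. By \eqref{gamma}, $\gamma(s)=\iota_+(s)$ at $w_+$ and $\gamma(s)=\iota_-(s)$ at $w_-$. So in $\oM_{W,w_-}$ we have
\begin{equation*}
\iota_+(s)=\sigma(\iota_+(s))=\sigma(\gamma(s))=\gamma(s)=\iota_-(s).
\end{equation*}

\noindent{\bf Step 3.} {\it The set $S$ dominates $\oM_{Z,z}$.}
\smallskip

Form $\bfB$ from $\bfD$ in $\CRingss$ by inverting all $1-\xi_s$, and adjoining $[0,\iy)$-generators $p_s,p'_s$ with $p_sp'_s=\iota_-(s)$. Then $\bB=\Specc\bfB$ maps to $\bX$, and it maps to $\bY$ using $\iota_-$ and $p_s,p'_s$. These morphisms agree over $\bZ$ by \eqref{gamma}. So in both cases we have $\bB\to\bW$.

The elements $1-\xi_s$ are invertible at $y_-$, so forgetting signs defines $\bfB\to\bO_{T,y_-}$. The resulting morphism $\Specc\bO_{T,y_-}\to\bB\to\bW$ equals $\Specc\bO_{T,y_-}\to\bT\to\bW$, since they induce the same morphisms to $\bX$, and in case (A) to $\bY$. Thus there is a point $b\in B$ over $w_-$ at which the generators have the same values as at $y_-$. By Step 2,
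\begin{equation}
\iota_+(s)=\iota_-(s)\quad\text{in }\oM_{B,b}=\fB_\rex/F_b,\quad\text{for all }s\in I.
\label{equal}
\end{equation}

Let $Q$ be a sharp monoid of type $*$, and $\theta_\pm:\oM_{Z,z}\to Q$ be morphisms of type $*$ which agree on $S$. Using Definition \ref{constr}(a), define $\bfB\to(0,Q)$ in $\CRingss$, with monoid morphism $\Theta:\fB_\rex\to Q$, by
\begin{gather*}
\iota_\pm(s)\mapsto\theta_\pm(s),\qquad q_s\mapsto\theta_+(s),\qquad p_s\mapsto\theta_-(s),\qquad q'_s,p'_s\mapsto 1,\\
u_s^\pm,v_s^\pm\mapsto 1\ \text{ if }s\in S,\qquad u_s^\pm,v_s^\pm\mapsto\theta_\mp(s)\ \text{ if }s\notin S.
\end{gather*}
All $\R$-relations hold in the zero $C^\iy$-ring. Equation \eqref{r3} holds for $s\in S$ as $\theta_+(s)=\theta_-(s)$, and for $s\notin S$ as both sides map to $\theta_+(s)\theta_-(s)$. The relations for $q_sq'_s$ and $p_sp'_s$ are clear.

Each of the listed elements which does not vanish at $b$ is mapped to $1$. Indeed, $u_s^\pm,v_s^\pm$ vanish at $b$ for $s\notin S$. If one of $\iota_\pm(s),q_s,p_s$ does not vanish at $b$ then $s(z)\ne 0$, so $\theta_\pm(s)=1$. By Lemma \ref{span}(a), every element of $F_b$ has a positive power which is a unit times a product of such elements. As $Q$ is sharp, $\Theta(F_b)=\{1\}$. So $\Theta$ factors through $\oM_{B,b}$, and \eqref{equal} gives $\theta_+(s)=\theta_-(s)$ for all $s\in I$. Since $\fF_\rex\to\oM_{Z,z}$ is surjective, $\theta_+=\theta_-$.
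\end{proof}

As $\bZ$ is covered by such $\bV$, this completes the proof of Theorem \ref{main}. Finally, we note that the subfirm objects keep two useful properties of the firm ones.

\begin{cor}
\label{limits}
{\bf(a)} The full subcategory of subfirm objects in $\CSchs$ has all finite limits, and these are limits in $\LCRSs$.
\smallskip

\noindent{\bf(b)} The corner functor $C$ of {\rm\cite[\S 6]{FrJo}} takes subfirm objects of type $\rex$ to subfirm objects of type $\rin$.
\end{cor}

\begin{proof}
For (a), the final object $\Specc(\R,[0,\iy))$ is firm, and fibre products of subfirm objects exist by Theorem \ref{main}. By Lemma \ref{span}(b), the pullbacks of dominating sections on $\bX$ and $\bY$ together dominate on $\bX\times_{\bZ}\bY$, using uniqueness of roots when $*=\sa$.

For (b), $C$ is right adjoint to the inclusion of the interior category in $\CSch$ \cite[Th.~6.11]{FrJo}, so it preserves monomorphisms. It takes firm objects to firm objects \cite[Th.~6.15]{FrJo}, and by its construction it takes open covers to open covers. So it preserves condition (c) of Theorem \ref{main}.
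\end{proof}

\end{document}
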